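\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\connect}{\leadsto}

\title{On Crossing Number and Edge Planarization: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with maximum degree $d$ and crossing number $\opt$, and suppose we know $k$ edges whose deletion makes $G$ planar. Chuzhoy, Makarychev and Sidiropoulos showed that $G$ can then be drawn, in polynomial time, with $O(d^3\cdot k\cdot(\opt+k))$ crossings. Their proof, and the later proof of a sharper bound by Chimani and Hlin\v{e}n\'y, decompose the planar subgraph along its $1$- and $2$-separators and coordinate the embeddings of the pieces.

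We give a short, self-contained proof of the bound $8d\cdot k\cdot(\opt+k)$ that uses no such decomposition. The algorithm greedily adds shortest paths in the graph of vertex pairs that can be joined without destroying planarity. Its analysis reduces to one lemma about a separating cycle.
\end{abstract}

\section{Introduction}

In a \emph{drawing} of a graph $G$, vertices are distinct points of the plane, and each edge is a simple curve between its endpoints that avoids the other vertices. A common interior point of two edges is a \emph{crossing}, and no such point may lie on three edges. The \emph{crossing number} of $G$, written $\opt$ throughout, is the least number of crossings in a drawing of $G$. A set $E^*$ of edges is \emph{planarizing} if $G\setminus E^*$ is planar.

A natural way to draw $G$ is to find a planarizing set, draw the remaining graph $H$ without crossings, and put the deleted edges back. There are two obstacles to analyzing this method. First, an optimal drawing of $G$ may have edges of $H$ crossing each other. Second, $H$ may have exponentially many planar embeddings, and one of them has to serve all the deleted edges.

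Chuzhoy, Makarychev and Sidiropoulos~\cite[Theorem~1]{CMS} proved that a planarizing set of size $k$ nevertheless leads efficiently to a drawing with $O(d^3\cdot k\cdot(\opt+k))$ crossings, where $d$ is the maximum degree. They reduce to $3$-connected $G$, build a block decomposition of $H$ from SPQR trees, re-embed long chains of nested blocks, and count the vertices and edges at which the result differs from an optimal drawing.

The simplest alternative we know of is due to Chimani and Hlin\v{e}n\'y~\cite{CH}, who obtain $O(d\cdot k\cdot(\opt+\log k)+k^2)$ crossings. They run the single-edge insertion algorithm of Gutwenger, Mutzel and Weiskircher~\cite{GMW} for each deleted edge, and reconcile the resulting embedding preferences at the nodes of the block-cut tree and the SPQR trees of $H$. A separate theorem of Chimani, Hlin\v{e}n\'y and Mutzel~\cite{CHM} then relates the insertion cost to $\opt$.

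\subsection{Our Results}

We give a new proof of the theorem of~\cite{CMS}, in the following stronger form.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that, given a graph $G$ of maximum degree $d$ and a planarizing set $E^*$ of $k$ edges, computes a drawing of $G$ with at most $8d\cdot k\cdot(\opt+k)$ crossings.
\end{theorem}

\begin{remark}
The contribution is the proof: the algorithm of~\cite{CH} is faster than ours, and its bound is asymptotically at least as good. Apart from elementary plane topology, the only result we import is planarity testing. We use no SPQR trees, block decompositions or uniqueness of embeddings, and no earlier result on edge insertion.
\end{remark}

\subsection{Our Techniques}

We postpone choosing an embedding until the very end. Call two vertices \emph{addable} if an edge between them keeps $H$ planar, and let $\rho_H$ be the distance in the graph of addable pairs. For each edge $uv\in E^*$ in turn, we add to $H$ a shortest path from $u$ to $v$ in this graph, chosen so that $H$ stays planar. Any planar drawing of the final graph will do: each edge of $E^*$ follows its path, paying at most $d/2$ crossings per inner vertex.

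The main point is that \emph{adding a shortest path $P$, however long, increases every distance by at most $8$}. Indeed, a pair that stops being addable must lie near $P$. So any other path can step onto $P$ at its first lost pair and step off at its last one, and the ride along $P$ costs almost nothing extra, because $P$ is shortest.

This statement removes both obstacles. It shows that the $k$ paths delay one another by only $O(k)$ each. Applied to paths of length one, it also shows that $\rho_H(u,v)\le 16\,\opt+1$: we delete the crossed edges of an optimal drawing, and restore them one by one.

\subsection{Other Related Work}

Several ingredients have antecedents. Deleting crossed edges and restoring them one at a time is the strategy of Hlin\v{e}n\'y and Salazar~\cite{HS} for $k=1$. Cabello and Mohar~\cite{CM} sharpened their result using the facial distance, minimized over all embeddings, together with separating cycles and their bridges. By Theorem~\ref{thm:find} below, $\rho_H-1$ is this distance, so Theorem~\ref{thm:opt} is a version of their lower bound with a weaker constant. Routing edges along paths, and reconnecting the uncrossed part of a drawing inside its faces, both appear in~\cite{CMS}. Theorem~\ref{thm:stable} is a metric counterpart of the observation in~\cite{CH} that two insertion routes share a single stretch of the decomposition tree. What we believe to be new is the greedy algorithm, and its analysis through Theorem~\ref{thm:stable} and Lemma~\ref{lem:key}. For later work that goes beyond the insertion method, see Chuzhoy, Mahabadi and Tan~\cite{CMT}.

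\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelims} fixes notation and recalls two elementary facts about cycles. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

Graphs may have parallel edges. We ignore loops, which can always be drawn without crossings. Drawings are polygonal, and we view them on the sphere. A drawing is \emph{planar} if it has no crossings. Two vertices \emph{share a face} if both lie on its boundary. One can decide in polynomial time whether a graph is planar, and find a planar drawing if it is~\cite{HT}.

We write $P:u\connect v$ for a path from $u$ to $v$, and $|P|$ for its number of edges; a single vertex is a path. If $P$ is any path on vertices of $H$, then $H+P$ is obtained by adding a \emph{new} edge to $H$ for each edge of $P$, even if $H$ already has an edge with the same ends.

\begin{definition}
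Let $H$ be a connected planar graph. The graph $W(H)$ has vertex set $V(H)$, and distinct vertices $x,y$ are adjacent in it iff $H+xy$ is planar. We denote the distance in $W(H)$ by $\rho_H$. A \emph{geodesic} of $H$ is a path in $W(H)$ that is shortest between its ends.
\end{definition}

Adjacent vertices of $H$ are adjacent in $W(H)$, so $\rho_H$ is finite. If $H+P$ is planar, then $P$ is a path in $W(H)$, and $\rho_H\le\rho_{H+P}$. The next two facts are classical, and we include their proofs.

\begin{fact}\label{fact:cycle}
Let $f$ be a face of a planar drawing, and let $x$ be a vertex not on its boundary. Then the boundary of $f$ contains a cycle that separates $x$ from $f$.
\end{fact}
\begin{proof}
Consider the edges that have $f$ on exactly one side. Every vertex meets an even number of them, so they split into edge-disjoint cycles. A curve in general position from a point of $f$ to $x$ crosses these edges an odd number of times. Hence it crosses one of the cycles an odd number of times.
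\end{proof}

Let $C$ be a cycle of a graph $K$, let $D$ be a component of $K\setminus V(C)$, and let $A$ be the set of neighbors of $D$ on $C$. The \emph{bridge} of $D$ is the subgraph $B$ formed by $D$, $A$, and all edges with an end in $D$. A bridge can be redrawn without disturbing the rest of the graph, a principle that goes back to Auslander and Parter~\cite{AP} and Tutte~\cite{Tutte}.

\begin{fact}\label{fact:bridge}
Let $K$ be planar, let $C,D,A,B$ be as above, and let $e$ be a new edge with one end in $D$ and the other in $D\cup A$. If $(C\cup B)+e$ is planar, then so is $K+e$.
\end{fact}
\begin{proof}
Fix a planar drawing of $K$. Take a spanning tree of $D$, and attach each vertex of $A$ to it by one edge of $B$. Thickening this tree, except at its leaves in $A$, gives a closed disc $\Delta$ that meets $K\setminus D$ exactly in $A$, and has $A$ on its boundary. Since $\Delta$ lies in a disc bounded by $C$, the vertices of $A$ have the same cyclic order around $\Delta$ as along $C$.

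In a planar drawing of $(C\cup B)+e$, the graph $B+e$ lies in a closed disc bounded by $C$, because $D$ is connected. Map this disc homeomorphically onto $\Delta$, matching the two copies of each vertex of $A$. The image of $B+e$ and the drawing of $K\setminus D$ together form a planar drawing of $K+e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $H=G\setminus E^*$. We may assume that $G$ is connected, since its components can be drawn separately. We may also assume that $H$ is connected, since moving an edge that joins two components of $H$ from $E^*$ to $H$ preserves planarity. We use three statements about $\rho$, which are proved in the following subsections.

\begin{theorem}\label{thm:find}
Given a connected planar graph $H$ and distinct vertices $u,v$, we can find in polynomial time a geodesic $P:u\connect v$ of $H$ such that $H+P$ is planar.
\end{theorem}

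\begin{theorem}\label{thm:stable}
Let $H$ be a connected planar graph, and let $P$ be a geodesic of $H$ such that $H+P$ is planar. Then $\rho_{H+P}(u,v)\le\rho_H(u,v)+8$ for all vertices $u,v$.
\end{theorem}

\begin{theorem}\label{thm:opt}
If $H=G\setminus E^*$ is connected and planar, then $\rho_H(u,v)\le 16\,\opt+1$ for every edge $uv\in E^*$.
\end{theorem}

\paragraph{The algorithm.}
Let $E^*=\{u_1v_1,\dots,u_kv_k\}$ and $H_0=H$. For $i=1,\dots,k$, use Theorem~\ref{thm:find} to find a geodesic $P_i:u_i\connect v_i$ of $H_{i-1}$ such that $H_i=H_{i-1}+P_i$ is planar. Then compute any planar drawing of $H_k$.

This gives a planar drawing of $H$, and we use the image of $P_i$ as the drawing of $u_iv_i$, with one correction. At each inner vertex $w$ of $P_i$, we detour along a small circle around $w$, in the direction that crosses fewer edges of $H$. Different paths use circles of different radii. Each detour crosses at most $d/2$ edges of $H$.

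Finally, we uncross the $k$ new curves in the usual way. If a curve crosses itself, we delete the loop. If two curves cross twice, we exchange their segments between two crossing points, and pull them apart at these points. Each step lowers the number of crossings among the new curves, and does not raise their total number of crossings with $H$. After polynomially many steps, the curves are simple and every two of them cross at most once.

\paragraph{The analysis.}
By Theorems~\ref{thm:stable} and~\ref{thm:opt}, the number of inner vertices of $P_i$ is
\[
\rho_{H_{i-1}}(u_i,v_i)-1\;\le\;\rho_H(u_i,v_i)-1+8(i-1)\;\le\;16\,\opt+8(i-1).
\]
The number of crossings is therefore at most
\[
\frac d2\sum_{i=1}^k\bigl(16\,\opt+8(i-1)\bigr)+\binom k2
\;=\;8dk\cdot\opt+(4d+1)\binom k2\;\le\;8dk\,(\opt+k).
\]
This proves Theorem~\ref{thm:main}, given Theorems~\ref{thm:find}--\ref{thm:opt}.

\subsection{Proof of Theorems~\ref{thm:find} and~\ref{thm:stable}: Adding Geodesics}

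Both theorems come from one lemma, which we prove in Section~\ref{sec:key}. Let $T$ be a path such that $H+T$ is planar. We say that a vertex $w$ is \emph{$j$-close} to $T$ if there is a path $R$ from $w$ to a vertex of $T$ such that $|R|\le j$ and $H+T+R$ is planar.

\begin{lemma}\label{lem:key}
Let $H$ be a connected graph, $T$ a path on vertices of $H$, and $x,y$ distinct vertices, such that $H+T$ and $H+xy$ are planar. Suppose that
\begin{center}
{\rm(a)} $H+T+xy$ is not planar, \qquad or \qquad {\rm(b)} $y$ is $1$-close to $T$.
\end{center}
Then $x$ is $2$-close to $T$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:find}]
Compute $W(H)$ by planarity tests, and find a shortest path $u=w_0,w_1,\dots,w_m=v$ in it. For $j=1,\dots,m$, we construct a path $Q_j:u\connect w_j$ such that $|Q_j|\le j$ and $H+Q_j$ is planar. Then $Q_m$ is the required geodesic.

Let $Q_1$ be the edge $w_0w_1$. Given $Q_j$ with $j<m$, let $T$ be $Q_j$ without its last vertex $w_j$. Then $w_j$ is $1$-close to $T$, and $H+w_jw_{j+1}$ is planar. By Lemma~\ref{lem:key}(b), there is a path $R$ from $w_{j+1}$ to $T$ such that $|R|\le2$ and $H+T+R$ is planar. We find one by testing all $O(|V(H)|^2)$ candidates. The connected graph $T\cup R$ has at most $(j-1)+2$ edges, so any path from $u$ to $w_{j+1}$ in it can serve as $Q_{j+1}$.
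\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $H'=H+P$, and let $Q:u\connect v$ be a geodesic of $H$. Call an edge of $Q$ \emph{lost} if it is not an edge of $W(H')$. If no edge is lost, we are done. Otherwise, let $a$ be the first and $b$ the last vertex of $Q$ incident to a lost edge.

By Lemma~\ref{lem:key}(a), both ends of a lost edge are $2$-close to $P$. So there are vertices $p,q$ of $P$ with $\rho_{H'}(a,p)\le2$ and $\rho_{H'}(b,q)\le2$, and the same bounds hold for $\rho_H$. The segment of $P$ between $p$ and $q$ is a geodesic of $H$ and is also a path in $H'$. Hence
\[
\rho_{H'}(p,q)\;\le\;\rho_H(p,q)\;\le\;\rho_H(a,b)+4.
\]
No edge of $Q$ before $a$ or after $b$ is lost. Going from $u$ to $v$ through $a,p,q,b$, we obtain
\[
\rho_{H'}(u,v)\;\le\;\rho_H(u,a)+2+\bigl(\rho_H(a,b)+4\bigr)+2+\rho_H(b,v)\;=\;\rho_H(u,v)+8.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}: Restoring the Crossed Edges}

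Fix an optimal drawing of $G$. Let $K$ be the spanning subgraph of $H$ whose edges are those that take part in no crossing. It omits at most $2\,\opt$ edges of $H$, and it inherits a planar drawing. The other edges of $G$ do not cross $K$, so the two ends of each of them share a face of $K$.

While $K$ is disconnected, choose an edge of $H$ joining two of its components, and add it to $K$, drawing it inside a face shared by its ends. An arc joining different components does not split a face, so vertices that shared a face continue to do so. We end with a connected spanning subgraph $K$ of $H$ in which $u$ and $v$ share a face. Thus $\rho_K(u,v)=1$.

Now add the remaining edges of $H$ to $K$, one at a time; there are at most $2\,\opt$ of them. Every intermediate graph is connected and planar, so each added edge is a geodesic of length one to which Theorem~\ref{thm:stable} applies. It follows that $\rho_H(u,v)\le1+8\cdot2\,\opt$. \qed

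\subsection{Proof of Lemma~\ref{lem:key}: Redrawing One Bridge}\label{sec:key}

We may assume that $x\notin V(T)$. Fix a planar drawing of $H'=H+T$. If (b) holds, choose the drawing so that $y$ lies on $T$ or shares a face with a vertex of $T$. Since $T$ is connected, it lies inside a single face $f$ of the induced drawing of $H\setminus V(T)$. We claim that
\begin{equation}\label{eq:close}
\text{for each vertex $z$ on the boundary of $f$, there is $t\in V(T)$ such that $H'+tz$ is planar.}
\end{equation}
Indeed, $z$ lies on the boundary of some face $g\subseteq f$ of $H'$. This boundary contains a vertex $t$ of $T$: otherwise $g$ would be a face of $H\setminus V(T)$, and so equal to $f$, although $f$ contains $T$. We can draw $tz$ inside $g$.

By~\eqref{eq:close}, we may assume that $x$ is not on the boundary of $f$. Fact~\ref{fact:cycle} then gives a cycle $C$ of $H$, on the boundary of $f$, that separates $x$ from $T$. Let $D$ be the component of $H'\setminus V(C)$ containing $x$, let $B$ be its bridge, and let $A$ be its set of neighbors on $C$. The cycle $C$ separates all of $D$ from $T$. Therefore $D$ is also a component of $H\setminus V(C)$, and $C\cup B\subseteq H$. Since $H$ is connected, $A\ne\emptyset$.

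Suppose that $y\in D$. Then $C$ separates $y$ from $T$, so (b) fails, by our choice of the drawing. Moreover, $(C\cup B)+xy$ is planar, being a subgraph of $H+xy$. By Fact~\ref{fact:bridge}, $H'+xy$ is planar, so (a) fails as well. We conclude that $y\notin D$.

Take a shortest path in $H$ from $y$ to $V(C)$, and let $z'$ be its last vertex (possibly $z'=y$). This path avoids $D$. Together with $C\cup B$ and the edge $xy$, it forms a subdivision of $(C\cup B)+xz'$ inside the planar graph $H+xy$. So $x$ and $z'$ share a face in some planar drawing of $C\cup B$. The vertices of $C$ outside $A$ have degree $2$ in $C\cup B$, so the boundary of this face follows $C$ from $z'$ until it reaches a vertex $z\in A$ (possibly $z=z'$). Hence $(C\cup B)+xz$ is planar.

The vertex $z$ lies on the boundary of $f$, so by~\eqref{eq:close}, $H'+tz$ is planar for some $t\in V(T)$. The edge $tz$ has no end in $D$, so adding it changes none of $D$, $A$ and $B$. Fact~\ref{fact:bridge}, applied to $K=H'+tz$ and $e=xz$, shows that $H'+tz+xz$ is planar. The path $(x,z,t)$ witnesses that $x$ is $2$-close to $T$. \qed

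\end{document}
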